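\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\slope}{sl}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ra}{\rightarrow}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cH{\mathcal H}
\def\cL{\mathcal L}\def\cO{\mathcal O}\def\cV{\mathcal V}\def\cW{\mathcal W}
\def\CC{\mathbb C}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\fT{\mathfrak T}\def\bm{\mathbf m}
\def\us{\underline{\sigma}}\def\uc{\underline{\chi}}\def\ue{\underline{\eta}}
\def\ur{\underline{r}}\def\urho{\underline{\rho}}
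\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}
\renewcommand{\labelenumi}{\roman{enumi})}

\title[Stratifications of parameter spaces for complexes]{Stratifications of parameter spaces for complexes for arbitrary stability parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic GIT stratification of Schmitt's parameter space for complexes of torsion free sheaves on a smooth complex projective variety $X$, for every choice of stability parameters. Away from a locally finite set of walls, the complexes of a given Harder--Narasimhan type form an entire stratum if and only if an explicit inequality holds. The same criterion strengthens a theorem of Hoskins and removes its hypothesis on the cohomology sheaves. On a wall, it can happen that no linearisation and no norm recover the Harder--Narasimhan filtration. We show that a parameter space built from $\dim X+1$ twists recovers it for all parameters, and that fewer twists do not suffice.
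\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective variety $X$ of dimension $e\geq 1$, polarised by an ample invertible sheaf $\cO_X(1)$. Schmitt \cite{schmitt} constructed moduli spaces of semistable complexes on $X$ as geometric invariant theory (GIT) quotients of a parameter space $\fT$, whose points are complexes together with bases of the sections of their $n$th twists. Semistability depends on parameters $(\us,\uc)$, where $\uc=\delta\ue$ for a polynomial $\delta$. The linearisation depends on $\delta$ and $\ue$ separately, so \emph{rescaling by $K>0$}, that is, replacing $(\delta,\ue)$ by $(K\delta,\ue/K)$, changes the linearisation but not the semistable complexes. The space $\fT$ decomposes in two ways: into the sets $R_\tau$ of complexes of Harder--Narasimhan type $\tau$, and into its intersections with the GIT strata $S_\beta$ of \cite{hesselink,kempf,kirwan}.

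Hoskins \cite{hoskins} compared the two decompositions for the parameters $(\underline 1,\delta\ue/\epsilon)$ with $\ue$ strictly increasing. She fixes a complex with torsion free cohomology sheaves, takes $\epsilon$ small in terms of this complex, and associates a rational weight $\beta(\tau,n)$ to its type $\tau$. Her main result \cite[Theorem 4.16]{hoskins} says that, after rescaling by a sufficiently large $K$ and for $n$ large, $R_\tau$ is a union of connected components of $S_{\beta(\tau,n)}\cap\fT^{tf}$. Here $\fT^{tf}\subset \fT$ is the locus where the cohomology is torsion free.

In this paper we treat all parameters and all complexes. We attach to $\tau$ an explicit rational function $\kappa(\tau)$, which is unchanged by rescaling. For $n$ large we prove in Theorem \ref{main} that the stratum $S_\beta$ of the projective closure $\overline\fT$, for $\beta=\beta(\tau,n)$, satisfies
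\[
\begin{array}{ll}
S_\beta=R_\tau & \text{if }\ \kappa(\tau)<\delta,\\[2pt]
S_\beta\cap\fT=R_\tau\subsetneq S_\beta\qquad & \text{if }\ \kappa(\tau)=\delta,\\[2pt]
S_\beta=\emptyset & \text{if }\ \kappa(\tau)>\delta.
\end{array}
\]
This holds for every $\tau$ when the parameters avoid a locally finite set of walls. It also holds for the type of an arbitrary complex with respect to $(\underline 1,\delta\ue/\epsilon)$, for all small $\epsilon$. For the types considered by Hoskins, the first case occurs exactly when
\[ K>\frac1{2\epsilon}\sum_i(\eta_{i+1}-\eta_i)\rk d^i, \]
where $d^i$ are the boundary maps. We also find the best bound for $K$, in terms of the ranks and the parameters, which works for all types at once (Corollary \ref{uniform}).

We deduce this from Theorem \ref{general}, which has no hypothesis on the parameters, the rescaling or the complex. It identifies the stratum of any complex in terms of Harder--Narasimhan filtrations for a modified slope. On a wall, this slope can give a different filtration from Schmitt's, and the unrestricted analogue of Hoskins's theorem is false on every $X$ (Example \ref{example}). We therefore study in parallel a parameter space which uses the sections of $e+1$ twists. For that space the three cases above hold for \emph{all} parameters and \emph{all} types. The number $e+1$ is optimal: with at most $e$ twists there are complexes whose Harder--Narasimhan filtration is not recovered by any linearisation and any norm (Theorem \ref{nogo}). Throughout, as in \cite{hoskins}, the bound on $n$ depends on the type and is not made effective.

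For sheaves, the two stratifications were compared by Hoskins and Kirwan \cite{hk} and by G\'omez, Sols and Zamora \cite{gsz}. Hoskins \cite{hoskins18} proved that they agree asymptotically on the stack of coherent sheaves, and Zamora \cite{zamora} treated pairs, Higgs sheaves and rank two tensors. For quiver representations in vector spaces, the dependence of the filtration on the norm is explained in \cite{hoskins18,zamora}. On curves, Halpern-Leistner and Fernandez Herrero \cite{hlh} stratify stacks of gauged maps directly, using convex optimisation and a large boundary parameter. Our estimates for spaces of sections follow the method of Le Potier and Simpson as presented in \cite[\S4.4]{hl}. The use of several twists is borrowed from \cite{ack,grt}, and the tests with kernels and images in $\S$\ref{sec stab} are modelled on those for holomorphic triples in \cite{bgg}.

In $\S$\ref{sec constr} we describe the two parameter spaces and compute their Hilbert--Mumford functions. In $\S$\ref{sec stab} we introduce the modified slope and the invariant $\kappa$. The strata are determined in $\S$\ref{sec strat}, and $\S$\ref{sec wall} contains the negative results for parameters on a wall.

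\subsection*{Notation and conventions}
A complex $E=(E^i,d^i)$ consists of torsion free sheaves and is concentrated in a fixed interval $[m_1,m_2]$. Its invariants are the Hilbert polynomials of its terms, and a set of complexes is bounded if the set of their terms is. We order $\QQ(x)$ by the values for $x\gg0$. Strata are regarded as sets of closed points.

Put $a=\cO_X(1)^e/e!$. We normalise the slope of a nonzero torsion free sheaf $\cA$ by
\[ P(\cA)=a\rk\cA\,\big(x^e+e\slope(\cA)x^{e-1}+\cdots\big). \]
We use the following results from \cite{hl} (Theorem 3.3.7, Lemma 1.7.9, Theorem 3.3.1 and Proposition 4.4.2 respectively).
\begin{itemize}
\item[(F1)] Torsion free sheaves with fixed Hilbert polynomial form a bounded set if the slopes of their subsheaves are bounded above, or equivalently if those of their torsion free quotients are bounded below.
\item[(F2)] Given a bounded set of torsion free sheaves, their saturated subsheaves with slope bounded below form a bounded set.
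\item[(F3)] There is a constant $b_0$ such that $h^0(\cA(m))\le a\rk\cA\,\max(m+\slope(\cA)+b_0,0)^e$ for all $m$ and all slope semistable $\cA$ of rank at most a given bound.
\item[(F4)] If $\cA$ is a flat limit of torsion free sheaves over a smooth curve, there is a torsion free sheaf $\cA'$ with $P(\cA')=P(\cA)$ and a map $\cA\ra\cA'$ whose kernel is the torsion of $\cA$.
\end{itemize}

\section{Schmitt's construction and a variant}\label{sec constr}

We fix invariants $P=(P^i)$, with ranks $\ur=(r^i)$ not all zero.

\subsection{Semistability}
The stability parameters are positive integers $\sigma_i$ and polynomials $\chi_i=\delta\eta_i$, where $\eta_i\in\QQ$ and $\delta\in\QQ[x]$ is positive of degree $e-1$. For a nonzero complex $F$ put
\[ r_{\us}(F)=\sum_i\sigma_i\rk F^i,\qquad p(F)=\frac{\sum_i\big(\sigma_iP(F^i)-\chi_i\rk F^i\big)}{r_{\us}(F)}. \]
Functions of this kind depend only on the invariants, and we apply them to invariants as well. We write $r=r_{\us}(P)$ and $p_0=p(P)$.

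The complex $F$ is semistable if $p(F')\le p(F)$ for all nonzero subcomplexes $F'$. Each complex has a unique Harder--Narasimhan filtration, whose factors are semistable with strictly decreasing $p$ (see \cite[\S3.1]{hoskins}). Its type $\tau=(P_1,\dots,P_s)$ lists the invariants $P_j=(P^i_j)$ of the factors.

\subsection{The parameter space}\label{sec param}
Let $\bm$ be a nonempty finite set of large integers, which we call twists. For $m\in\bm$ fix a vector space $V^i_m$ of dimension $P^i(m)$, and put
\[ V^i=\bigoplus_{m\in\bm}V^i_m,\qquad V=\bigoplus_iV^i,\qquad \cV^i=\bigoplus_{m\in\bm}V^i_m\otimes\cO_X(-m). \]
Let $Q^i\subset\mathrm{Quot}(\cV^i,P^i)$ be the open subscheme of torsion free quotients $q^i:\cV^i\ra E^i$ for which every map $V^i_m\ra H^0(E^i(m))$ is bijective, and let $Q=\prod_iQ^i$. The scheme $\fT=\fT(\bm)$ parametrises pairs $(q,d)$, where $q\in Q$ and $d$ makes $(E^i)$ a complex. The group $G=\prod_{i,m}\GL(V^i_m)$ acts on $\fT$, and its orbits are isomorphism classes. Schmitt's space is $\fT(\{n\})$.

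Put $E_{\us}=\bigoplus_iE^i\otimes\CC^{\sigma_i}$ and define $\cV_{\us}$ similarly. Tensoring the $d^i$ with fixed nonzero maps $\CC^{\sigma_i}\ra\CC^{\sigma_{i+1}}$ gives an endomorphism $d_{\us}$ of $E_{\us}$. For $\zeta\in\CC$ with $(d,\zeta)\ne0$, the decoration $(E_{\us}^{\otimes r})^{\oplus2}\ra\det E_{\us}$ is
\[ (v_1\otimes\cdots\otimes v_r,\ v'_1\otimes\cdots\otimes v'_r)\longmapsto d_{\us}v_1\wedge v_2\wedge\cdots\wedge v_r+\zeta\, v'_1\wedge\cdots\wedge v'_r. \]
Let $B_i$ (resp.\ $B'$) parametrise nonzero maps from $\wedge^{r^i}\cV^i$ (resp.\ $(\cV_{\us}^{\otimes r})^{\oplus 2}$) to an invertible sheaf, up to isomorphism. The invertible sheaf ranges over the finitely many components of $\mathrm{Pic}\,X$ which contain the relevant determinants, so these schemes are projective. The maps $\wedge^{r^i}q^i$ and the decoration define a point
\[ \iota(q,[d:\zeta])\in B:=\prod_iB_i\times B'. \]
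Since the sheaves are torsion free, this point determines $q$ and $[d:\zeta]$. Taking $\zeta=1$ gives an injective equivariant morphism $\fT\ra B$. We identify the points of $\fT$ with their images, and write $\overline\fT$ for the closure in $B$. It contains the points $\iota(q,[d:0])$.

\subsection{The linearisation}
We take $\bm=\{ln:l\in L\}$ with $n$ large. For a polynomial $f$ we write $\tilde f(x)=\sum_{l\in L}f(lx)$, and we put $\Delta=\tilde\delta$. We consider two settings, with a single twist and with multiple twists:
\[
\begin{array}{llll}
\text{(S)}& L=\{1\},& \alpha_{i1}=\sigma_i,& c_i=\sigma_ip_0+\chi_i;\\[4pt]
\text{(M)}& L=\{1,\dots,e+1\},\quad& \displaystyle\alpha_{il}=\sigma_i-(-1)^{e+1-l}\binom e{l-1}\frac{\tilde\chi_i}{e!\,a\,x^e},\quad& c_i=\sigma_i\tilde p_0.
\end{array}
\]
Unless a setting is specified, everything up to the end of $\S$\ref{sec strat} applies to both. Note that $\Delta=\delta$ in (S), and that in both settings
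\begin{equation}\label{sizes}
\alpha_{il}=\sigma_i+O(x^{-1}),\qquad c_i=\sigma_ia\sum_{l}(lx)^e+O(x^{e-1}),\qquad \deg\Delta=e-1.
\end{equation}
For a sheaf $\cA$ and a tuple of sheaves $F$ put
\[ D_i(\cA)=\sum_l\alpha_{il}P(\cA)(lx),\qquad D(F)=\sum_iD_i(F^i),\qquad C(F)=\sum_ic_i\rk F^i. \]
Thus $D_i(\cA)=\sigma_iP(\cA)$ in (S). The $e$th difference of $P(\cA)$ with step $x$ is $e!\,a\,x^e\rk\cA$, so $D_i(\cA)=\sigma_i\widetilde{P(\cA)}-\tilde\chi_i\rk\cA$ in (M). In both settings
\begin{equation}\label{DC}
D(F)-C(F)=r_{\us}(F)\big(\widetilde{p(F)}-\tilde p_0\big).
\end{equation}

\emph{In formulae concerning the group action, rational functions are evaluated at $x=n$.} The schemes $B_i$ and $B'$ carry naturally linearised sheaves $\cO(1)$. We make them ample by twisting with sheaves from $\mathrm{Pic}\,X$, which changes no weights. Let $\cL$ be the ample rational linearisation
\[ \bigotimes_i\cO_{B_i}(c_i-\sigma_i\Delta)\otimes\cO_{B'}(\Delta), \]
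twisted by the rational character which adds $-\sum_{i,l}\alpha_{il}\tr(\lambda|V^i_{ln})$ to the Hilbert--Mumford function $\mu(z,\lambda)$. Here a rational one-parameter subgroup (1-PS) $\lambda$ is viewed as a diagonalisable endomorphism with rational eigenvalues. We use the norm
\[ \|\lambda\|^2=\sum_{i,l}\alpha_{il}\tr(\lambda^2|V^i_{ln}). \]

\subsection{The Hilbert--Mumford function}
Subspaces of $V$ are always of the form $U=\bigoplus U^i_{ln}$. We put $|U|=\sum_{i,l}\alpha_{il}\dim U^i_{ln}$. Given $q\in Q$, we write $E(U)$ for the tuple of saturations of the subsheaves generated by $U$.

A rational 1-PS $\lambda$ has weight spaces $V_k$, and it defines a weighted filtration $V_{\ge k}$. We call $\lambda$ \emph{compatible} with $d$ if every $E(V_{\ge k})$ is a subcomplex. Put
\[ \mu_0(q,\lambda)=\sum_kk\,\big(C(E(V_{\ge k}))-C(E(V_{>k}))-|V_k|\big). \]
Let $\gamma$ be the central 1-PS with weight $i$ on $V^i$. For $u\in\QQ$ we have
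\begin{equation}\label{shift}
\mu_0(q,\lambda+u\gamma)=\mu_0(q,\lambda)+u\,\mu_0(\gamma),\qquad \mu_0(\gamma):=\sum_ii\,\big(c_ir^i-D_i(P^i)\big).
\end{equation}

\begin{lemma}[cf.\ {\cite[Lemma 2.8]{hoskins}}]\label{HM}
Let $z=\iota(q,[d:\zeta])$. Let $N(\lambda)$ be the least number $N$ such that $\lambda+N\gamma$ is compatible with $d$, where we require $N\ge0$ if $\zeta\ne0$. Then
\[ \mu(z,\lambda)=\mu_0(q,\lambda)+\Delta N(\lambda). \]
\end{lemma}
\begin{proof}
At the generic point of $X$, choose bases of the $E^i$ which consist of images of weight vectors and are adapted to the filtration $E(V_{\ge k})$. The Hilbert--Mumford function of a multilinear form pulled back from these generic fibres is the largest total weight of a tuple of basis vectors on which the form is nonzero. So the value on $B_i$ is the sum $y_i$ of the weights of the basis of $E^i$.

If $\zeta\neq0$, the second term of the decoration gives $\sum_i\sigma_iy_i$. The first term is nonzero on a tuple exactly when $v_2,\dots,v_r$ are all the basis vectors but one, say $v$, and $v$ occurs in $d_{\us}v_1$. If $d\neq0$ it therefore gives $\sum_i\sigma_iy_i+N'$, where $N'$ is least such that $d(E(V_{\ge k}))\subset E(V_{\ge k-N'})$ for all $k$. These inclusions say that $\lambda+N'\gamma$ is compatible. Hence the value on $B'$ is $\sum_i\sigma_iy_i+N(\lambda)$, and adding the contributions gives the formula.
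\end{proof}

\begin{rmk}
By (\ref{DC}) we have $C(P)=D(P)$, so adding a scalar to $\lambda$ does not change $\mu$. Adapted 1-PSs are therefore orthogonal to the scalars. In (S) this means that they lie in the group $G\cap\SL(\bigoplus_i (V^i)^{\oplus\sigma_i})$ used in \cite{hoskins,schmitt}, and on this group our $\mu$ is $\delta(n)$ times the function of \cite[Lemma 2.8]{hoskins}. So our strata cut out the same subsets of $\fT$ as those of \cite{hoskins}, although a different completion is used there, and our indices are $\delta(n)$ times hers.
\end{rmk}

\section{Stability conditions relating to the linearisation}\label{sec stab}

\subsection{Harder--Narasimhan filtrations}
For $t\in\QQ(x)$ with $0\le t=O(x^{-1})$ we define the slope
\[ \nu_t(F)=\frac{D(F)-C(F)+t\sum_iiD_i(F^i)}{D(F)}\in\QQ(x). \]
We say that $F$ is $\nu_t$-semistable if $\nu_t(F')\le\nu_t(F)$ for all nonzero subcomplexes $F'$. Fix a rational $T>0$ and let $0\le t\le T/x$. By (\ref{sizes}) and (\ref{DC}) we have $\nu_t(F)=O(x^{-1})$ and
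\begin{equation}\label{leading}
\lim_{x\to\infty}x\nu_t(F)=\frac{e\sum_ll^{e-1}}{\sum_ll^e}\cdot\frac{\sum_i\sigma_i\rk F^i\,\slope(F^i)}{r_{\us}(F)}+O(1),
\end{equation}
where the last term is bounded independently of $F$ and $t$.

\begin{lemma}\label{HN}
The following statements hold.
\begin{enumerate}
\item As $E$ ranges over a bounded set, the saturated subcomplexes $F\subset E$ with $\nu_t(F)\ge\nu_t(E)$ for some $0\le t\le T/x$ form a bounded set.
\item Every complex has a unique filtration with torsion free $\nu_t$-semistable factors of strictly decreasing slope. We call it the $\nu_t$-filtration, and its type the $\nu_t$-type.
\item The complexes of a given $\nu_t$-type form a bounded set.
\end{enumerate}
\end{lemma}
\begin{proof}
i) The numbers $\slope(F^i)$ are bounded above, and their weighted average is bounded below by (\ref{leading}). So each is bounded below, and (F2) applies.

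ii) The numerator and denominator of $\nu_t$ are additive, and the denominator is positive on every nonzero tuple of coherent sheaves. A tuple of torsion sheaves has slope $1+O(x^{-1})$, so saturating a subcomplex which is not saturated increases its slope. By i), the slopes of the subcomplexes of $E$ have a maximum. The sum of two subcomplexes of maximal slope again has maximal slope, so there is a largest one, and it is saturated. One concludes by induction on the rank as in \cite[\S1.3]{hl}.

iii) Let $F$ be $\nu_t$-semistable with given invariants and let $\cA\subset F^i$. Applying (\ref{leading}) to the subcomplex $\cA\ra F^{i+1}\ra F^{i+2}\ra\cdots$ bounds $\slope(\cA)$ above. So these $F$ are bounded by (F1), and so are their extensions.
\end{proof}

\subsection{Adjusted types}
Given $t$ and a type $\tau=(P_1,\dots,P_s)$, put
\[ b^i_j=\nu_t(P_j)-ti,\qquad \theta^i_j(\cA)=(1-b^i_j)D_i(\cA)-c_i\rk\cA. \]
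Then $b^i_j=O(x^{-1})$, and every nonzero complex $F$ satisfies
\begin{equation}\label{theta}
\sum_i\theta^i_j(F^i)=D(F)\big(\nu_t(F)-\nu_t(P_j)\big).
\end{equation}
In particular $\sum_i\theta^i_j(P^i_j)=0$ for each $j$.

\begin{defn}
We put
\[ \kappa_t(\tau)=-\sum_{i,j}i\,\theta^i_j(P^i_j),\qquad \kappa(\tau)=\kappa_0(\tau). \]
A complex has \emph{adjusted type} $\omega=(t,\tau)$ if $\tau$ is its $\nu_t$-type and $\kappa_t(\tau)\le\Delta$, with equality if $t>0$.
\end{defn}

We prove existence now. Uniqueness will be part of Theorem \ref{general}.

\begin{lemma}\label{exist}
For every bounded set of complexes with invariants $P$ there is a finite set $\Omega$ such that each of these complexes has an adjusted type in $\Omega$.
\end{lemma}
\begin{proof}
Write $\kappa_t(E)$ for $\kappa_t$ of the $\nu_t$-type of $E$. For a sheaf placed in degree $i$ we have $\nu_t=\nu_0+ti$. So the $\nu_t$-filtration of $E^i[-i]$ does not depend on $t$, and by Lemma \ref{HN} i) only finitely many $\nu_0$-slopes occur in these filtrations. Take $t=T/x$ with $T$ large. Then the $\nu_t$-filtration of each $E$ is obtained by refining the filtration by the subcomplexes $E^i\ra E^{i+1}\ra\cdots$. Each factor lies in a single degree, so all $\theta^i_j(P^i_j)$ vanish and $\kappa_{T/x}(E)=0$.

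Let $\Pi$ consist of $0$ and the finitely many invariants of the subcomplexes in Lemma \ref{HN} i). For $0\le t\le T/x$, the steps $E_{(j)}$ of the $\nu_t$-filtration have invariants in $\Pi$. Among the saturated $F\supsetneq E_{(j)}$ with invariants in $\Pi$, the step $E_{(j+1)}$ is the largest which maximises $\nu_t(F/E_{(j)})$. Only finitely many affine functions of $t$ are compared in this process. So there is a subdivision $0=t_0<\dots<t_v=T/x$ in $\QQ(x)$ such that the filtration of each $E$ is constant on each open subinterval.

At an end point of such an interval the factors remain semistable, with weakly decreasing slopes. The filtration there is thus obtained by merging factors of equal slope, which does not change $\kappa_t$. Hence $t\mapsto\kappa_t(E)$ is affine on each closed subinterval, and only finitely many such functions and types occur. If $\kappa_0(E)\le\Delta$ we take $t=0$. Otherwise we take the least $t$ with $\kappa_t(E)=\Delta$.
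\end{proof}

\subsection{A sharp bound for $\kappa$}
Put
\[ w_i=\frac{\sigma_i\eta_{i+1}-\sigma_{i+1}\eta_i}{\sigma_i+\sigma_{i+1}},\qquad
K(\ur)=\max\Big\{\sum_{i=m_1}^{m_2-1} w_i\rho_i\ :\ \rho_i\in\ZZ_{\ge0},\ \rho_{i-1}+\rho_i\le r^i\text{ for all }i\Big\}. \]

\begin{prop}\label{bound}
Let $\tau$ be the $\nu_0$-type of a complex with invariants $P$, and let $\rho_i$ be the rank of the $i$th boundary map of the associated graded complex. In (S) we have
\[ \kappa(\tau)\le\delta\sum_iw_i\rho_i\le\delta K(\ur). \]
The first inequality is an equality if each factor is a shift of a sheaf or of the cone on an identity map. If $P^i=r^iP(\cO_X)$ for all $i$, then some $\nu_0$-type has $\kappa(\tau)=\delta K(\ur)$. In (M) we have $\kappa(\tau)\le\Delta\,(K(\ur)+O(x^{-1}))$.
\end{prop}
\begin{proof}
Let $F$ be the $j$th factor, write $\theta^i=\theta^i_j$, and put $\kappa^i=\sum_{u\le i}\theta^u(F^u)$. Since $\sum_i\theta^i(F^i)=0$, the contribution of $F$ to $\kappa(\tau)$ is $\sum_i\kappa^i$. Let $I\subset F^{i+1}$ be the image of $d^i$. Applying semistability and (\ref{theta}) to the subcomplexes
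\[ \cdots\ra F^{i-1}\ra\ker d^i\ra0\qquad\text{and}\qquad\cdots\ra F^i\ra I\ra0 \]
gives $\kappa^i\le\theta^i(I)$ and $\kappa^i\le-\theta^{i+1}(I)$. Therefore
\[ \kappa^i\le\frac{\sigma_{i+1}\theta^i(I)-\sigma_i\theta^{i+1}(I)}{\sigma_i+\sigma_{i+1}}. \]
The right side is $\delta w_i\rk I$ in (S) and $(1-\nu_0(F))\Delta w_i\rk I$ in (M). We sum over $i$ and $j$, and note that $\rho_{i-1}+\rho_i\le r^i$ because $d^2=0$. This gives the bounds. For a sheaf or a cone the two subcomplexes are $0$ or $F$, so equality holds.

For sharpness, choose a maximising $(\rho_i)$ with $\rho_i=0$ whenever $w_i\le0$. Take the direct sum of $\rho_i$ copies of $\cO_X\xrightarrow{1}\cO_X$ in degrees $i,i+1$, for each $i$, and add shifts of $\cO_X$ to reach the ranks $\ur$. Each cone is $\nu_0$-semistable, since (\ref{theta}) equals $-\delta w_i<0$ on its only nonzero proper saturated subcomplex. The factors of the direct sum are the sums of the summands of equal slope, so its $\kappa$ is the sum of the values for the summands. This sum is $\delta K(\ur)$.
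\end{proof}

\subsection{Comparison with Schmitt's semistability}
Let $\bar p(F)$ and $\bar\delta$ be $(e-1)!$ times the coefficients of $x^{e-1}$ in $p(F)$ and $\delta$, and put $\bar\eta(F)=\sum_i\eta_i\rk F^i/r_{\us}(F)$. By Riemann--Roch,
\begin{equation}\label{pbar}
\bar p(F)=\frac{\sum_i\sigma_i\deg F^i}{r_{\us}(F)}-\bar\delta\,\bar\eta(F)+\text{const}.
\end{equation}
We call $F$ \emph{weakly semistable} if $\bar p(F')\le\bar p(F)$ for all nonzero subcomplexes $F'$. We say that $F$ and $F'$ \emph{conflict} if $\bar p(F)=\bar p(F')$ and $\bar\eta(F)\ne\bar\eta(F')$.

\begin{defn}\label{regular}
A Harder--Narasimhan type $(P_1,\dots,P_s)$ is \emph{regular} if no $P_j$ conflicts with $P_{j+1}$, and no weakly semistable complex with invariants $P_j$ conflicts with one of its subcomplexes. The parameters are \emph{generic} if
\[ \bar\delta\,\big((\ue\cdot\urho)(\us\cdot\urho')-(\ue\cdot\urho')(\us\cdot\urho)\big)\notin\ZZ\setminus\{0\} \]
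for all integer vectors $0\le\urho,\urho'\le\ur$.
\end{defn}

Both notions are unchanged by rescaling. The values of $\bar\delta\ue$ which are not generic form a locally finite union of affine hyperplanes, which we call walls.

\begin{lemma}\label{compare}
For generic parameters every Harder--Narasimhan type is regular. Suppose that we are in (S) and $\tau$ is regular, or that we are in (M) and $\tau$ is arbitrary. Then a complex has Harder--Narasimhan type $\tau$ if and only if it has $\nu_0$-type $\tau$.
\end{lemma}
\begin{proof}
Degrees are integers, so clearing denominators in (\ref{pbar}) shows that generic parameters allow no conflicts between complexes of ranks at most $\ur$.

In (M) we have $\nu_0(F)=1-\tilde p_0/\widetilde{p(F)}$. The map $f\mapsto\tilde f$ multiplies each coefficient by a positive number, so $\nu_0$ and $p$ order complexes in the same way.

In (S) we have
\begin{equation}\label{nuS}
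\nu_0(F)=\frac{p(F)-p_0}{p(F)+\delta\bar\eta(F)}=1-\frac{p_0+\delta\bar\eta(F)}{p(F)+\delta\bar\eta(F)}.
\end{equation}
Hence $\nu_0(F)-\nu_0(F')$ has the sign of $p(F)-p(F')$ if $\bar p(F)\ne\bar p(F')$, by the first expression, and also if $\bar\eta(F)=\bar\eta(F')$, by the second. So the signs agree unless $F$ and $F'$ conflict. Both kinds of semistability imply weak semistability. For regular $\tau$ they therefore agree for complexes with invariants $P_j$, and the $\nu_0(P_j)$ are strictly decreasing.
\end{proof}

\subsection{The parameters $(\underline 1,\delta\ue/\epsilon)$}
We now extend \cite[Theorem 3.9]{hoskins} to complexes whose cohomology has torsion. By a \emph{modification} we mean an injective two term complex $\cA\hookrightarrow\cB$ with $\rk\cA=\rk\cB$. When $\us=\underline1$, modifications in given degrees are ordered by $p$ as they are by $(P(\cA)+P(\cB))/\rk\cB$. Sums and intersections of submodifications are modifications, and so are quotients by saturated ones. The usual argument thus gives each modification a Harder--Narasimhan filtration among modifications, which does not depend on $\uc$.

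For a complex $E$ let $J^i$ be the saturation of $\im d^i$ in $E^{i+1}$. The subcomplexes
\[ (\cdots\ra E^{i-1}\ra\ker d^i)\ \subset\ (\cdots\ra E^i\ra J^i)\ \subset\ (\cdots\ra E^i\ra\ker d^{i+1}) \]
form a filtration. Its factors are the sheaves $\cH^i(E)/\text{torsion}$ in degree $i$ and the modifications $\im d^i\hookrightarrow J^i$ in degrees $i,i+1$. We refine it by the Harder--Narasimhan filtrations of these sheaves and modifications.

\begin{prop}\label{epsilon}
Let $\ue$ be strictly increasing and let $E$ be any complex. For all sufficiently small $\epsilon>0$, the refined filtration is the Harder--Narasimhan filtration of $E$ for $(\underline1,\delta\ue/\epsilon)$, and its type is regular.
\end{prop}
\begin{proof}
Consecutive factors which come from the same sheaf or modification have equal $\bar\eta$ and decreasing $p$. For the other consecutive factors $\bar\eta$ increases by a positive multiple of $1/\epsilon$, so $\bar p$ strictly decreases when $\epsilon$ is small. The factors in a single degree are semistable, and there are no conflicts within a single degree.

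It remains to consider a complex $F=(d:\cA\ra\cB)$ in degrees $i,i+1$ with the invariants of a two term factor. Put $v=\deg\cB-\deg\cA\ge0$ and $y=\bar\delta(\eta_{i+1}-\eta_i)/\epsilon$, and take $\epsilon$ so small that $y>v$. For a subcomplex $F'=(\cA'\ra\cB')$, the sign of $\bar p(F')-\bar p(F)$ is that of
\[ g(\cA',\cB')=\deg\cA'+\deg\cB'+\frac y2(\rk\cA'-\rk\cB')-\frac{\deg\cA+\deg\cB}{2\rk\cB}(\rk\cA'+\rk\cB'). \]
We have $g(\ker d,0)+g(\cA,\im d)=y\rk\ker d-v$. So if $F$ is weakly semistable, it is a modification.

Now let $F$ be a modification with $g\le0$ on all submodifications. Since $\cB'/(\cA\cap\cB')$ embeds in the torsion sheaf $\cB/\cA$, its degree is at most $v$. Hence
\[ 2g(\cA',\cB')\le g(\cA',\cA')+g(\cA\cap\cB',\cB')+v-y(\rk\cB'-\rk\cA'). \]
This is negative if $F'$ is not a modification. It follows that the two term factors are semistable, and that a weakly semistable $F$ conflicts with none of its subcomplexes.
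\end{proof}

\section{The stratification of the parameter space}\label{sec strat}

\subsection{GIT set up}
We use the following form of the stratification of \cite{hesselink,kempf,kirwan}. For a point $z$ of a projective $G$-scheme with an ample linearisation, the function
\[ \Phi_z(\lambda)=\mu(z,\lambda)+\tfrac12\|\lambda\|^2 \]
attains its minimum on the rational 1-PSs, and its minimisers are conjugate and define the same weighted filtration. The stratum $S_\beta$ consists of the points whose minimisers are conjugate to $\beta$. Indeed, on a ray where $\mu<0$ the minimum of $\Phi_z$ is $-\frac12\mu(z,\lambda)^2/\|\lambda\|^2$. So the minimiser is $0$ if $z$ is semistable, and otherwise the minimisers are Kempf's adapted 1-PSs, scaled so that $\mu(z,\beta)=-\|\beta\|^2$. In this section $S_\beta$ denotes a stratum of $\overline\fT$.

Both $\mu(z,\lambda)$ and $\|\lambda\|$ depend only on the weighted filtration of $\lambda$. Any two filtrations are split by a common maximal torus, and we define $\langle\beta,\lambda\rangle$ by computing in such a torus. The result depends only on the dimensions of the doubly graded pieces. The next lemma is standard, and holds for any linearisation and norm.

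\begin{lemma}\label{variational}
If $\beta$ minimises $\Phi_z$, then $\mu(z,\lambda)+\langle\beta,\lambda\rangle\ge0$ for all $\lambda$. Conversely, if these inequalities hold and $\mu(z,\beta)+\|\beta\|^2\le0$, then $\beta$ minimises $\Phi_z$.
\end{lemma}
\begin{proof}
On a maximal torus, $\mu(z,-)$ is a maximum of linear forms. So for a minimiser $\beta$ and rational $u>0$ we have
\[ 0\le\Phi_z(\beta+u\lambda)-\Phi_z(\beta)\le u\big(\mu(z,\lambda)+\langle\beta,\lambda\rangle\big)+\tfrac12u^2\|\lambda\|^2, \]
and we let $u$ tend to $0$. For the converse, $\Phi_z(\lambda)\ge\frac12\|\lambda\|^2-\langle\beta,\lambda\rangle\ge-\frac12\|\beta\|^2\ge\Phi_z(\beta)$.
\end{proof}

\subsection{The associated index}

\begin{defn}\label{index}
For a pair $\omega=(t,\tau)$, let $\beta(\omega,n)$ be a rational 1-PS which has weight $b^i_j(n)$ with multiplicity $P^i_j(ln)$ on $V^i_{ln}$. When $t=0$ we write $\beta(\tau,n)$.
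\end{defn}

For the types considered in \cite{hoskins}, in the setting (S), this is $\delta(n)$ times the weight of \cite[Definition 4.5]{hoskins}. The definitions give
\begin{equation}\label{kappa}
\mu_0(\gamma)+\langle\beta(\omega,n),\gamma\rangle=\kappa_t(\tau).
\end{equation}

\begin{lemma}\label{distinct}
If $\omega\ne\omega'$ are adjusted types, then $\beta(\omega,n)$ and $\beta(\omega',n)$ are not conjugate for $n\gg0$.
\end{lemma}
\begin{proof}
For large $n$ the numbers $b^i_j(n)$ are strictly decreasing in $j$. So the conjugacy classes of $\beta(\omega,n)$ for any infinite set of $n$ determine, for each $i$, the list of pairs $(b^i_j,P^i_j)$ with $P^i_j\ne0$. They therefore determine
\[ \sum_{i,j}b^i_j\,\theta^i_j(P^i_j)=t\,\kappa_t(\tau)=t\Delta, \]
and hence $t$. We recover $\tau$ by grouping the $P^i_j$ according to the value of $b^i_j+ti=\nu_t(P_j)$.
\end{proof}

We now fix an adjusted type $\omega=(t,\tau)$ of some complex with invariants $P$, and put $\beta=\beta(\omega,n)$. Let $R_\omega\subset\fT$ be the set of points of adjusted type $\omega$. By Lemma \ref{HN} iii), every complex of this adjusted type is represented in $R_\omega$ when $n$ is large.

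\begin{lemma}\label{sections}
For $n\gg0$, every subcomplex $F'$ of every $\nu_t$-semistable complex $F$ with invariants $P_j$ satisfies
\[ \sum_i\Big((1-b^i_j)\sum_l\alpha_{il}\,h^0(F'^i(ln))-c_i\rk F'^i\Big)\le0. \]
\end{lemma}
\begin{proof}
The coefficients of the $h^0$ are positive for large $n$, so we may assume that $F'$ is saturated. The complexes $F$ are bounded. Let $y_0$ bound the slopes of the subsheaves of their terms. If $\cA$ is such a subsheaf and $\slope(\cA)\le y\le y_0$, then (F3), applied to the factors of its slope Harder--Narasimhan filtration, gives
\[ h^0(\cA(m))\le a(\rk\cA-1)(m+y_0+b_0)^e+a(m+y+b_0)^e\qquad\text{for }m\ge-y-b_0. \]
By (\ref{sizes}), if $F'^i\neq0$ and $\slope(F'^i)\le y$, then the $i$th summand is at most
\[ \Big(M+y\,\sigma_iae\sum_ll^{e-1}\Big)n^{e-1}+O(n^{e-2}). \]
Here $M$ is independent of $y$ and $F'$, and the error term is independent of $F'$. We can always use this estimate with $y=y_0$. So we can fix $y$ so negative that, for $n\gg0$, the whole sum is negative whenever some nonzero $F'^i$ has slope at most $y$.

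The remaining $F'$ are bounded by (F2). For $n\gg0$ the sum is then the value at $n$ of $\sum_i\theta^i_j(F'^i)$. Only finitely many such rational functions occur, and they are nonpositive by (\ref{theta}).
\end{proof}

\begin{prop}\label{inclusion}
For $n\gg0$ we have $R_\omega\subset S_\beta$. If $\kappa_t(\tau)=\Delta$ and $(q,d)\in R_\omega$, then $d\neq0$ and $\iota(q,[d:0])$ also lies in $S_\beta$.
\end{prop}
\begin{proof}
Take $n$ so large that Lemma \ref{sections} holds, that the terms of the complexes $F$ in that lemma are globally generated without higher cohomology in all twists $\ge n$, and that the inequalities $\nu_t(P_j)>\nu_t(P_{j+1})$, $t\geq0$ and $\kappa_t(\tau)\le\Delta$ hold at $n$.

Let $z=(q,d)\in R_\omega$ represent $E$, with $\nu_t$-filtration $E_{(j)}$. Put $V_{(j)}=\bigoplus_{i,l}H^0(E^i_{(j)}(ln))$, so that $E(V_{(j)})=E_{(j)}$. After conjugation, $\beta$ splits this filtration and has weight $b^i_j$ on $\gr_jV^i$. For a subspace $U$, with the induced filtration, put
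\[ f(U)=C(E(U))-\sum_{i,j}(1-b^i_j)\,|\gr_jU^i|. \]
Since $\sum_i\theta^i_j(P^i_j)=0$, we have $f(V_{(j)})=0$ for all $j$. In particular $f(V)=0$, and summation by parts gives
\[ \ell(\lambda):=\mu_0(q,\lambda)+\langle\beta,\lambda\rangle=\int_{-\infty}^\infty f(V_{\ge k})\,dk, \]
where $V_{\geq k}$ is the filtration of $\lambda$.

Suppose that $E(U)$ is a subcomplex, and let $F'_j$ be the image of $E(U)\cap E_{(j)}$ in $E_{(j)}/E_{(j-1)}$. Then $\gr_jU^i_{ln}$ embeds in $H^0(F'^i_j(ln))$, and $C(E(U))=\sum_jC(F'_j)$. So $f(U)\ge0$ by Lemma \ref{sections}. Hence $\ell\ge0$ on compatible 1-PSs.

By (\ref{shift}) and (\ref{kappa}) we have $\ell(\lambda+u\gamma)=\ell(\lambda)+u\kappa_t(\tau)$. For arbitrary $\lambda$, Lemma \ref{HM} now gives
\[ \mu(z,\lambda)+\langle\beta,\lambda\rangle=\ell\big(\lambda+N(\lambda)\gamma\big)+N(\lambda)\big(\Delta-\kappa_t(\tau)\big)\ge0. \]
The 1-PS $\beta+t\gamma$ has weight $\nu_t(P_j)$ on $\gr_jV$. It is therefore compatible, and $\ell(\beta+t\gamma)=0$. So $N(\beta)\le t$ and
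\[ \mu(z,\beta)+\|\beta\|^2=\ell(\beta)+\Delta N(\beta)\le t\big(\Delta-\kappa_t(\tau)\big)=0. \]
By Lemma \ref{variational}, $\beta$ minimises $\Phi_z$.

Finally suppose that $\kappa_t(\tau)=\Delta$. If $d$ were zero, then $-\gamma$ would be compatible, although $\ell(-\gamma)=-\Delta<0$. The sign of $N(\lambda)$ now plays no role in the last two displays, so they also apply to $\iota(q,[d:0])$.
\end{proof}

\subsection{Boundedness}
The set of complexes represented in $\fT$ grows with $n$. For the reverse inclusion we must show that those in $S_\beta$ stay in a fixed bounded set.

\begin{prop}\label{bounded}
There is a bounded set $\Sigma$ of sheaves, independent of $n$, with the following property. For $n\gg0$, every point of $S_\beta$ has the form $\iota(q,[d:\zeta])$, where $(q,d)\in\fT$ represents a complex with terms in $\Sigma$.
\end{prop}
\begin{proof}
Let $z\in S_\beta$. Choose a smooth curve $Y$, a point $0\in Y$ cut out by a local parameter $\pi$, and a morphism $Y\setminus0\ra\fT$ with limit $z$ in $B$. The quotients extend to flat families $\cE^i$ on $X\times Y$. Their special fibres $q^i:\cV^i\ra E^i$ may a priori have torsion.

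Each component of $z$ is obtained from a multilinear form on $X\times(Y\setminus0)$, by multiplying it by the power of $\pi$ which makes it regular and nonzero along $X\times0$, and then restricting. At the generic point of $X\times0$ the sheaves $\cE^i$ are free, so the quotient maps split and the extended forms still factor through them. Thus the components of $z$ are pulled back from nonzero forms on the generic fibres of the $E^i$ and of $E_{\us}$.

For $U\subset V^i$ let $\rho(U)$ be the rank of the subsheaf of $E^i$ which it generates. Let $\lambda_U$ have weight $1$ on $U$ and $0$ on a complement in $V$. Its Hilbert--Mumford function is $\rho(U)$ on $B_i$ and zero on the other $B_{i'}$. On $B'$ it is at most $r$, and it is zero if $\rho(U)=0$. With Lemma \ref{variational} we obtain
\[ -\max_jb^i_j\cdot|U|\le\mu(z,\lambda_U)\le(c_i+r\Delta)\rho(U)-|U|. \]
Since $b^i_j=O(x^{-1})$, it follows that
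\begin{equation}\label{U}
|U|\le(c_i+Mn^{e-1})\,\rho(U)
\end{equation}
for $n\gg0$, with $M$ independent of $n$ and $z$.

Take $E^i\ra E'$ as in (F4); this map is generically an isomorphism. Let $\cA$ be the last factor of the slope Harder--Narasimhan filtration of $E'$, and let $U$ be the kernel of $V^i\ra\bigoplus_lH^0(\cA(ln))$. Then $\rho(U)\le r^i-\rk\cA$, so (\ref{U}) and (\ref{sizes}) give
\[ \sum_l\alpha_{il}\,h^0(\cA(ln))\ge|V^i|-|U|\ge\sigma_ia\rk\cA\sum_l(ln)^e-M'n^{e-1}, \]
with $M'$ independent of $n$ and $z$. If $\slope(\cA)\le y$ and $n\geq -y-b_0$, then (F3) bounds the left side by $a\rk\cA\sum_l\alpha_{il}(ln+y+b_0)^e$. For a fixed, sufficiently negative $y$ and all large $n$, this is a contradiction. So by (F1), $E'$ lies in a bounded set $\Sigma$ which is independent of $n$ and $z$.

Increase $n$ so that the members of $\Sigma$ are globally generated without higher cohomology in all twists $\ge n$. The case $\rho(U)=0$ of (\ref{U}) shows that the maps $V^i_{ln}\ra H^0(E'(ln))$ are injective. They are then bijective, by dimension. So $E^i\ra E'$ is surjective, and it is an isomorphism because the Hilbert polynomials agree. Hence $q\in Q$.

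Let $k\ge0$ be least such that $\pi^k$ times the boundary maps of the family extend over $Y$, and let $d$ be the restriction of this extension to $X\times0$. If $k=0$, then $z=\iota(q,[d:1])$. If $k>0$, then $d\ne0$ by flatness and the minimality of $k$, and $z=\iota(q,[d:0])$.
\end{proof}

\subsection{A description of the stratification}

\begin{thm}\label{general}
Take arbitrary stability parameters, in either setting. Every complex with invariants $P$ has exactly one adjusted type. For each such type $\omega=(t,\tau)$ and all sufficiently large $n$ we have:
\begin{enumerate}
\item $S_{\beta(\omega,n)}\cap\fT=R_\omega$;
\item $S_{\beta(\omega,n)}=R_\omega$ if and only if $\kappa_t(\tau)<\Delta$.
\end{enumerate}
\end{thm}
\begin{proof}
Existence is Lemma \ref{exist}. Since the strata are disjoint, uniqueness follows from Proposition \ref{inclusion} and Lemma \ref{distinct}.

Take $\Sigma$ as in Proposition \ref{bounded}, and take $\Omega$ as in Lemma \ref{exist} for the complexes with invariants $P$ and terms in $\Sigma$. Choose $n$ so large that Proposition \ref{inclusion} and Lemma \ref{distinct} apply to all members of the finite set $\Omega\cup\{\omega\}$. A point of $S_\beta\cap\fT$ has an adjusted type $\omega'\in\Omega$. It then lies in $S_{\beta(\omega',n)}$, which forces $\omega'=\omega$. This proves i).

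By Proposition \ref{bounded}, a point of $S_\beta\setminus\fT$ has the form $z=\iota(q,[d:0])$. For such a point $N(\gamma)=-1$. Lemmas \ref{HM} and \ref{variational} and (\ref{kappa}) give
\[ 0\le\mu(z,\gamma)+\langle\beta,\gamma\rangle=\kappa_t(\tau)-\Delta. \]
So there is no such point if $\kappa_t(\tau)<\Delta$. If $\kappa_t(\tau)=\Delta$, Proposition \ref{inclusion} provides one.
\end{proof}

\begin{thm}\label{main}
Let $\tau$ be the Harder--Narasimhan type, with respect to $(\us,\uc)$, of a complex with invariants $P$. In (S) assume that $\tau$ is regular; in (M) make no assumption. For $n$ sufficiently large and $\beta=\beta(\tau,n)$ we have:
\begin{enumerate}
\item if $\kappa(\tau)<\Delta$, then $S_\beta=R_\tau$;
\item if $\kappa(\tau)=\Delta$, then $S_\beta\cap\fT=R_\tau\subsetneq S_\beta$;
\item if $\kappa(\tau)>\Delta$, then $S_\beta=\emptyset$.
\end{enumerate}
In cases i) and ii), the minimisers of $\Phi_z$ for $z\in R_\tau$ induce the Harder--Narasimhan filtration. Only in case i) is $R_\tau$ a stratum of $\overline\fT$.
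\end{thm}
\begin{proof}
By Lemma \ref{compare}, $R_\tau$ is the set of points of $\nu_0$-type $\tau$. If $\kappa(\tau)\le\Delta$, then $R_\tau=R_\omega$ for the adjusted type $\omega=(0,\tau)$. So i) and ii) follow from Theorem \ref{general}, and the minimisers were found in the proof of Proposition \ref{inclusion}.

Suppose that $\kappa(\tau)>\Delta$. On $\fT$ we have $N(-\gamma)\le1$, so $\mu(z,-\gamma)\le\Delta-\mu_0(\gamma)$. An upper bound on $\mu(z,-\gamma)$ is a closed condition on $z$, so this holds on $\overline\fT$. By (\ref{kappa}), a point $z\in S_\beta$ would satisfy
\[ \mu(z,-\gamma)+\langle\beta,-\gamma\rangle\le\Delta-\kappa(\tau)<0, \]
which contradicts Lemma \ref{variational}. This proves iii).

In cases ii) and iii), the adjusted type $(t,\tau')$ of a complex of type $\tau$ has $\kappa_t(\tau')=\Delta$. By Theorem \ref{general}, its stratum is not contained in $\fT$.
\end{proof}

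Rescaling by $K$ fixes $\nu_0$ and $\kappa(\tau)$, which depend only on $(\us,\uc)$, and multiplies $\Delta$ by $K$. Lemma \ref{compare} and Propositions \ref{bound} and \ref{epsilon} therefore give the following two corollaries. In both, the threshold is computed from $\ue$ before rescaling.

\begin{cor}\label{uniform}
Take generic parameters in (S), or arbitrary parameters in (M), and rescale by any $K>K(\ur)$. Then every Harder--Narasimhan type $\tau$ satisfies $R_\tau=S_{\beta(\tau,n)}$ for $n\gg0$. In (S), if $P^i=r^iP(\cO_X)$ for all $i$, this conclusion fails for every $0<K\le K(\ur)$.
\end{cor}

\begin{cor}
Let $\ue$ be strictly increasing and let $E$ be any complex with invariants $P$. For all sufficiently small $\epsilon$, Theorem \ref{main} applies in (S) to the type of $E$ with respect to $(\underline1,\delta\ue/\epsilon)$. If the cohomology of $E$ is torsion free and we rescale by $K$, then cases i), ii) and iii) occur according as $K$ is greater than, equal to or less than
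\[ \frac1{2\epsilon}\sum_i(\eta_{i+1}-\eta_i)\rk d^i. \]
\end{cor}

\section{Parameters on a wall}\label{sec wall}

We first show that regularity cannot be dropped from Theorem \ref{main} in the setting (S).

\begin{ex}\label{example}
Choose $m>0$ and a nonzero section $s$ of $\cO_X(m)$. In degrees $0,1$ take $\us=(1,1)$, $\ue=(0,1)$ and $\delta=P(\cO_X(m))-P(\cO_X)$. For $u\in\CC$ put
\[ F_u=\big(\cO_X\xrightarrow{us}\cO_X(m)\big),\qquad E_u=F_u\oplus\cO_X(-m), \]
with the last summand in degree $0$. Both $\cO_X$ and $\cO_X(m)[-1]$ have $p=P(\cO_X)$. So each $F_u$ is semistable, and all the $E_u$ have the same Harder--Narasimhan type $\tau$. However, (\ref{nuS}) gives
\[ \nu_0(\cO_X)=\frac{P(\cO_X)-p_0}{P(\cO_X)}\ >\ \nu_0(\cO_X(m)[-1])=\frac{P(\cO_X)-p_0}{P(\cO_X(m))}\ >\ 0\ >\ \nu_0(\cO_X(-m)). \]
Thus the $\nu_0$-type of $E_0$ has three factors, and $\kappa=0$.

For $u\ne0$ the only nonzero proper saturated subcomplex of $F_u$ is $\cO_X(m)[-1]$. So $F_u$ is $\nu_0$-semistable, and the $\nu_0$-type of $E_u$ has two factors, with
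\[ \kappa=P(\cO_X)\big(\nu_0(\cO_X)-\nu_0(F_u)\big)=O(x^{e-2}). \]
For every rescaling, $E_0$ and $E_1$ thus have different adjusted types, both with $t=0$. By Theorem \ref{general}, one connected component of $R_\tau$ meets two GIT strata for all large $n$.
\end{ex}

In general, a different linearisation or norm cannot restore the Harder--Narasimhan filtration. In the next theorem, a norm is any norm given by a Weyl invariant rational inner product. A 1-PS induces the Harder--Narasimhan filtration $E_{(j)}$ if its filtration of $V$ has steps $\bigoplus_{i,m}H^0(E^i_{(j)}(m))$.

\begin{thm}\label{nogo}
On every $X$ there are stability parameters, an unstable complex $E$ with zero boundary map, and an integer $n_0$ with the following property. Let $\bm$ consist of at most $e$ twists, all at least $n_0$. Take any equivariant morphism from $\fT(\bm)$ to a projective $G$-scheme with an ample linearisation, and any norm. Then no 1-PS adapted to a point representing $E$ induces the Harder--Narasimhan filtration of $E$.

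The same holds if $G$ is replaced by a closed subgroup containing $\prod_{i,m}\SL(V^i_m)$.
\end{thm}
\begin{proof}
\emph{Step 1: sheaves with prescribed classes.}
Let $\cO_X(m_0)$ be very ample and put $\xi=1-[\cO_X(-m_0)]\in K_0(X)$. Then $\xi^{e+1}=0$, and $P(\xi^j)$ is positive of degree $e-j$ for $0\le j\le e$. Let $\cA$ be torsion free of rank one, and let $Z$ be the intersection of $j\geq1$ general divisors in $|\cO_X(m_0)|$. The kernel of $\cA\ra\cA|_Z$ has class $[\cA](1-\xi^j)$. So $\prod_{j=1}^e(1-\xi^j)^{a_j}$ is the class of a rank one torsion free sheaf whenever all $a_j\ge0$.

Every class $1+\sum_ju_j\xi^j$ with $u_j\in\ZZ$ is such a product with $a_j\in\ZZ$, and $a_j+u_j$ depends only on $u_1,\dots,u_{j-1}$. Choose integers $y_1,\dots,y_e$ in turn, each sufficiently negative. We obtain rank one torsion free sheaves $\cA^i_u$, for $i\in\{0,1\}$ and $u\in\Lambda:=\{0,1,2\}^e$, with
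\[ [\cA^i_u]=1+i\xi+\sum_{j=1}^e(y_j+u_j)\xi^j. \]
Take $\us=(1,1)$, $\ue=(0,1)$ and $\delta=P(\xi)$. The complexes $\cA^0_u$ and $\cA^1_u[-1]$ are semistable with the same $p$, and different $u$ give different values of $p$.

\emph{Step 2: the complex.}
Let $\sim$ be the equivalence relation on isomorphism classes of torsion free sheaves generated by $\cB\sim\cB'\oplus\cB''$, for each exact sequence $0\ra\cB'\ra\cB\ra\cB''\ra0$ of such sheaves. The equivalence classes form a monoid under direct sum. Its group completion is the Grothendieck group of torsion free sheaves. Every coherent sheaf has a two term resolution by torsion free sheaves, so this group is $K_0(X)$ by the resolution theorem \cite[Theorem II.7.6]{weibel}. Since $\Lambda$ is finite, there is thus a torsion free sheaf $\cW$ with
\begin{equation}\label{relation}
\cA^i_u\oplus\cA^i_{u'}\oplus\cW\ \sim\ \cA^i_v\oplus\cA^i_{v'}\oplus\cW
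\end{equation}
for $i\in\{0,1\}$ and all $u,u',v,v'\in\Lambda$ with $u+u'=v+v'$. Put
\[ E^i=\cW^{\oplus2}\oplus\bigoplus_{u\in\Lambda}(\cA^i_u)^{\oplus4},\qquad d=0. \]
Fix a chain of generating relations for each instance of (\ref{relation}). Choose $n_0$ so that, for $m\ge n_0$, we have $\delta(m)>0$ and the $m$th twists of the finitely many sheaves involved are globally generated without higher cohomology.

\emph{Step 3: 1-PSs of weight zero.}
Let $z$ represent $E$, and fix an instance $\cB\sim\cB'$ of (\ref{relation}). Then $\cB\oplus\cB'$ is a direct summand of $E^i$. Let $\lambda$ have weight $1$ on the sections of $\cB$, weight $-1$ on those of $\cB'$, and weight $0$ on those of the other summands of $E$. It fixes $z$, and it has trace zero on every $V^i_m$.

Scaling an extension class gives a flat family over $\mathbb A^1$ joining the extension to the direct sum, and the direct images of its twists are trivial bundles. The bases compatible with a given direct sum decomposition also form a connected set. Following the chain from $\cB$ to $\cB'$, we thus connect $z$, inside the fixed locus of $\lambda$, to a point where the summand $\cB\oplus\cB'$ has become $\cB'\oplus\cB'$. There $\lambda$ lies in a subgroup $\SL_2$ of the stabiliser, so it acts trivially on the fibre of any linearisation. The weight is locally constant on the fixed locus. Hence $\mu(z,\pm\lambda)=0$.

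\emph{Step 4: the contradiction.}
Suppose that a minimiser $\beta$ of $\Phi_z$ induces the Harder--Narasimhan filtration. This filtration is the direct sum of those of the summands of $E$. So we may assume that $\beta$ preserves the sections of each summand and acts in the same way on the two copies of $\cW$ in $E^i$. By Step 1 it has a common weight $k(u)$ on the sections of $\cA^0_u$ and $\cA^1_u$, and $k$ is injective on $\Lambda$.

For $\lambda$ with trace zero on every $V^i_m$, Weyl invariance gives $\langle\beta,\lambda\rangle=\sum_{i,m}\alpha'_{im}\tr(\beta\lambda|V^i_m)$ with constants $\alpha'_{im}>0$. For a polynomial $f$, and for $u\in\Lambda$, put
\[ \ell_i(f)=\sum_{m\in\bm}\alpha'_{im}f(m),\qquad g_i(u)=\ell_i(P(\cA^i_u)),\qquad f_i(u)=k(u)g_i(u). \]
The function $g_i$ is affine and positive on $\Lambda$. It is not constant, since the coefficient of $u_e$ is positive.

By Lemma \ref{variational}, we have $\langle\beta,\lambda\rangle=0$ for each $\lambda$ of Step 3. The contributions of the two copies of $\cW$ cancel, so
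\[ f_i(u)+f_i(u')=f_i(v)+f_i(v')\qquad\text{whenever }u+u'=v+v'. \]
Hence $f_i$ is also affine. The polynomial $f_0g_1-f_1g_0$ has degree at most two and vanishes on $\{0,1,2\}^e$, so it is zero. As $k$ is not constant, the irreducible polynomial $g_0$ does not divide $f_0$. Therefore $g_1=cg_0$ for a constant $c$.

Comparing the coefficients of $u_1,\dots,u_e$ shows that $\ell_1=c\ell_0$ on all polynomials of degree less than $e$. Since $\bm$ has at most $e$ elements, interpolation gives $\alpha'_{1m}=c\alpha'_{0m}$ for all $m$. But $P(\cA^1_u)=P(\cA^0_u)+\delta$, so
\[ 0=g_1(u)-cg_0(u)=\ell_1(\delta)>0, \]
which is a contradiction.
\end{proof}

Together with Corollary \ref{uniform}, this shows that $\dim X+1$ is the least number of twists for which the spaces $\fT(\bm)$ recover Harder--Narasimhan filtrations for all stability parameters.

\begin{thebibliography}{99}

\bibitem{ack} L. \'Alvarez-C\'onsul and A. King, \emph{A functorial construction of moduli of sheaves}, Invent. Math. \textbf{168} (2007), 613--666.

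\bibitem{bgg} S. B. Bradlow, O. Garc\'ia-Prada and P. B. Gothen, \emph{Moduli spaces of holomorphic triples over compact Riemann surfaces}, Math. Ann. \textbf{328} (2004), 299--351.

\bibitem{gsz} T. L. G\'omez, I. Sols and A. Zamora, \emph{A GIT interpretation of the Harder--Narasimhan filtration}, Rev. Mat. Complut. \textbf{28} (2015), 169--190.

\bibitem{grt} D. Greb, J. Ross and M. Toma, \emph{Variation of Gieseker moduli spaces via quiver GIT}, Geom. Topol. \textbf{20} (2016), 1539--1610.

\bibitem{hlh} D. Halpern-Leistner and A. Fernandez Herrero, \emph{The structure of the moduli of gauged maps from a smooth curve}, arXiv:2305.09632.

\bibitem{hesselink} W. H. Hesselink, \emph{Uniform instability in reductive groups}, J. Reine Angew. Math. \textbf{303/304} (1978), 74--96.

\bibitem{hoskins} V. Hoskins, \emph{Stratifications of parameter spaces for complexes by cohomology types}, arXiv:1202.3630.

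\bibitem{hoskins18} V. Hoskins, \emph{Stratifications for moduli of sheaves and moduli of quiver representations}, Algebr. Geom. \textbf{5} (2018), 650--685.

\bibitem{hk} V. Hoskins and F. Kirwan, \emph{Quotients of unstable subvarieties and moduli spaces of sheaves of fixed Harder--Narasimhan type}, Proc. Lond. Math. Soc. \textbf{105} (2012), 852--890.

\bibitem{hl} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem{kempf} G. R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem{kirwan} F. C. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Mathematical Notes 31, Princeton University Press, 1984.

\bibitem{schmitt} A. Schmitt, \emph{Moduli for decorated tuples of sheaves and representation spaces for quivers}, Proc. Indian Acad. Sci. Math. Sci. \textbf{115} (2005), 15--49.

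\bibitem{weibel} C. A. Weibel, \emph{The $K$-book}, Graduate Studies in Mathematics 145, American Mathematical Society, 2013.

\bibitem{zamora} A. Zamora, \emph{GIT characterizations of Harder--Narasimhan filtrations}, Ph.D. thesis, Universidad Complutense de Madrid, arXiv:1407.4223.

\end{thebibliography}

\end{document}
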